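\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\eg}{\mathbf{eg}}

\begin{document}
\title{Linear-Time FPT Algorithms for Even-Faced Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An embedding of a graph in a surface is even-faced if every face has even length.
Fiorini, Kober, and McFarland recently showed that a maximum weight independent set can be found in polynomial time when such an embedding in a fixed surface is given.
They conjectured that the embedding itself can be found in time $f(g)n^{O(1)}$, where $g$ is the genus, and they left even time $n^{f(g)}$ open.

We prove this conjecture with an algorithm that is linear in the input size.
More generally, the edges may carry labels from any finite group, and we may permit a bounded number of unbalanced faces, together with all unbalanced faces that meet a bounded number of vertices.
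As a consequence, the independent set algorithm no longer needs an embedding as part of its input.

We start from an arbitrary embedding and show that it can be copied everywhere except near a few shortest paths.
The rest of the graph has bounded treewidth, and we embed it by dynamic programming.
\end{abstract}

\section{Introduction}\label{sec:intro}
Many NP-hard problems become tractable on graphs that are drawn in a fixed surface in a suitable way.
An algorithm of this kind is useful for an abstract graph only if we can also find the drawing.
When any embedding will do, a theorem of Mohar~\cite{Mohar} provides one in linear time.
In this paper, we study embeddings in which the \emph{parities of the faces} are restricted.

Unless stated otherwise, our graphs are connected and our embeddings are cellular, that is, every face is an open disk.
A face is \emph{odd} or \emph{even} according to the length of its boundary walk, and an embedding is \emph{even-faced} if it has no odd face.
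In the plane, this simply means that the graph is bipartite.
In other surfaces, even-faced graphs can be far from bipartite.
For example, toroidal grids can have arbitrarily many vertex-disjoint odd cycles.

Such embeddings are central to recent work on \textsf{Maximum Weight Independent Set}.
Conforti~et~al.~\cite{Conforti} solved this problem in polynomial time on graphs of bounded genus with boundedly many vertex-disjoint odd cycles, by reducing it to a special class of even-faced embeddings.
Fiorini~et~al.~\cite{FJWY} removed the bound on the genus and applied the result to integer programs with bounded subdeterminants.
Choi~et~al.~\cite{Choi} asked about even-faced embeddings in the torus.
Finally, Fiorini, Kober, and McFarland~\cite{FKM} gave an $n^{f(g+k)}$-time algorithm for graphs that are \emph{given with} an embedding of Euler genus $g$ that has at most $k$ vertex-disjoint odd faces.

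The last algorithm cannot simply use the output of Mohar's algorithm, because the number of odd faces depends heavily on the embedding.
Consider $t$ triangles joined in a row by single edges.
Drawn side by side in the plane, they bound $t$ odd faces.
Drawn concentrically, they leave only two.
Fiorini, Kober, and McFarland~\cite[Section~1.3]{FKM} conjectured that finding an even-faced embedding is fixed-parameter tractable (FPT) in the genus, and remarked that time $n^{f(g)}$ would already be interesting.
Our main result confirms their conjecture with a linear dependence on the input size.

\begin{theorem}\label{thm:even}
Given a connected graph with $n$ vertices and $m$ edges and an integer $g$, we can find an even-faced embedding of Euler genus at most $g$, or report that none exists, in $f(g)(n+m)$ time for a computable function $f$.
The same holds if the surface must be orientable.
\end{theorem}

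We prove this in a more general setting.
Let the edges carry labels from a finite group $\Gamma$, and call a face \emph{balanced} if the product of the labels along its boundary is the identity.
Even faces are the case in which $\Gamma=\mathbb{Z}_2$ and every label is $1$.
A \emph{$(g,a,b)$-embedding} is an embedding of Euler genus at most $g$, together with at most $a$ \emph{marked} vertices, such that at most $b$ unbalanced faces have no marked vertex.

\begin{theorem}\label{thm:main}
Suppose that we are given a connected $\Gamma$-labeled graph $G$ with $m$ edges, integers $g,a,b\geq 0$, and an arbitrary embedding of $G$ of Euler genus at most $g$.
Let $z=(g+a+b+2)(g+1)^2$.
In $(|\Gamma|z)^{O(z)}m$ time, we can find a $(g,a,b)$-embedding of $G$ or report that none exists.
The same holds if the surface must be orientable.
\end{theorem}

Theorem~\ref{thm:even} follows by running Mohar's algorithm and then applying Theorem~\ref{thm:main} with $a=b=0$.

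The parameter $b$ lets us also handle embeddings that are not cellular.
For these, the length of a face is the total length of its boundary walks~\cite{FKM}.
Thus the conjecture holds under either reading of the word ``embedding''.

\begin{corollary}\label{cor:noncellular}
Given a connected graph and an integer $g$, we can find a not necessarily cellular embedding without odd faces in a surface of Euler genus at most $g$, or report that none exists, in $f(g)(n+m)$ time for a computable function $f$.
\end{corollary}

The parameter $a$ removes the embedding from the input of the algorithm of~\cite{FKM}.

\begin{corollary}\label{cor:mis}
There are computable functions $f$ and $q$ with the following property.
If a connected graph has an embedding of Euler genus at most $g$ with at most $k$ vertex-disjoint odd faces, then in $f(g,k)(n+m)$ time we can find one with at most $q(g,k)$ vertex-disjoint odd faces.
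In particular, for fixed $g$ and $k$, \textsf{Maximum Weight Independent Set} is solvable in polynomial time on these graphs when only the graph and the weights are given.
\end{corollary}

\paragraph{Proof Sketch.}
Let $\Pi_0$ be the given embedding.
We cut its surface into a disk along $O(g)$ shortest paths, and we add further shortest paths until every unbalanced face is close to one of them.
If too many paths are needed, then there is no solution.
We call the union of the paths the skeleton.

A vertex far from the skeleton is surrounded by many nested cycles in a balanced disk.
In any solution, one of the rings formed by these cycles is embedded in a planar way.
This lets us redraw the inside of the ring as in $\Pi_0$.
Hence we may fix the embedding far from the skeleton and delete almost all of the fixed part.
What remains has bounded treewidth.

One difficulty is left.
Around a vertex of high degree, the two sides of a small separation may alternate many times, and a dynamic program cannot remember all the alternations.
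By Euler's formula, many alternations force a disk that can be moved or turned over without harming any face.
A potential function then shows that a single solution has few alternations at all separations of a branch decomposition.

\paragraph{Related Work:}
Kawarabayashi, Mohar, and Reed~\cite{KMR} gave a second linear-time algorithm for ordinary embeddings.
As observed in~\cite{FKM}, the announced well-quasi-ordering of signed graphs~\cite{GGW}, combined with odd-minor testing~\cite{Huynh}, would give a nonconstructive algorithm for the decision version of the problem.
That approach applies to classes closed under odd minors, and the cellular version of our class is not of this kind.
We use neither result.

Our algorithm adapts several known techniques.
Redrawing the inside of nested cycles is a form of the irrelevant vertex method of Robertson and Seymour~\cite{GM13}, which Thomassen~\cite{Thomassen} and Grohe~\cite{Grohe} used for embeddings and drawings.
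Golovach~et~al.~\cite{GKST} showed how to find all irrelevant vertices of an embedded graph in linear time by using distances in the radial graph.
Reducing alternations by moving monogons and bigons is due to Colin de Verdi\`ere and Magnard~\cite{CM}.
Here we must also control the labels of the faces.
Deleting an edge can create unbalanced faces, and so can moving a part of the graph.
We therefore prove all the versions that we need.

\paragraph{Organization:}
Section~\ref{sec:pre} fixes notation and lists standard facts about embeddings.
Section~\ref{sec:alg} proves Theorem~\ref{thm:main}.
The two corollaries are proved in Appendix~\ref{sec:cor}.

\section{Preliminaries}\label{sec:pre}
Input graphs are simple and have at least two edges.
A \emph{bridge} of a cycle $C$ in $G$ is either a chord of $C$, or a component of $G-V(C)$ together with its edges to $C$.
A \emph{branch decomposition} of $G$ is a subcubic tree whose leaves are the edges of $G$.
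Each tree edge splits $E(G)$ into two sets, and its \emph{boundary vertices} are the vertices incident with both sets.
The \emph{width} is the largest number of boundary vertices of a tree edge.
If $G$ has treewidth $t$, then we can find a branch decomposition of width $O(t)$ in $2^{O(t)}|E(G)|$ time~\cite{Korhonen,GM10}.

We describe embeddings by flags~\cite{Lins}.
Each edge has two ends and two sides, and a \emph{flag} is a choice of an edge, one of its ends, and one of its sides.
The four flags of an edge form two \emph{end pairs}, which share an end, and two \emph{side pairs}, which share a side.
An \emph{embedding} $\Pi$ is a partition of all flags into pairs, called \emph{corners}, with two properties.
The flags of a corner are at the same vertex, and at each vertex the corners and the end pairs form a single cycle.
This cycle is the \emph{rotation} at the vertex.
The \emph{faces} are the cycles formed by the corners and the side pairs.

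The \emph{Euler genus} of $\Pi$ is $\eg(\Pi)=2-|V(G)|+|E(G)|-F$, where $F$ is the number of faces.
The surface is orientable if and only if the flags can be $2$-colored so that every end pair, side pair, and corner has both colors.
Exchanging the names of the two sides of an edge does not change the drawing.
We write $\Pi|H$ for the embedding induced on a connected subgraph $H$.
It is orientable if $\Pi$ is.

The \emph{radial graph} of $\Pi$ has a \emph{node} for each vertex and each face, and for each corner it has an edge joining the vertex and the face of that corner.
It is drawn in the same surface, and each of its faces is a quadrilateral containing one edge of $G$.
We use the following standard facts (see~\cite{MT}, and~\cite{Eppstein} for the third).

\begin{proposition}\label{prp:basic}
Let $\Pi$ be an embedding of $G$ in a surface $\Sigma$.
\begin{itemize}
\setlength{\itemsep}{0pt}
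\item[(1)] If $H_1,\dots,H_t$ are vertex-disjoint connected subgraphs, then $\sum_i\eg(\Pi|H_i)\leq\eg(\Pi)$.
\item[(2)] Let $\mathcal{F}$ be a nonempty set of faces that is connected through shared edges, and suppose that the closures of these faces lie in an open disk $\Omega\subsetneq\Sigma$.
Then some cycle of $G$ bounds a closed disk in $\Omega$ that contains $\mathcal{F}$, and every edge of this cycle has a face of $\mathcal{F}$ on its inner side.
We call it the \emph{outer cycle} of $\mathcal{F}$.
\item[(3)] For every spanning tree $T$ of the radial graph, we can find in linear time a set $X$ of $\eg(\Pi)$ further radial edges such that the complement of $T\cup X$ in $\Sigma$ is an open disk.
\end{itemize}
\end{proposition}

In a \emph{$\Gamma$-labeled graph}, each orientation of an edge has a label in $\Gamma$, and opposite orientations have inverse labels.
The group is given by its multiplication table.
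The label of a walk is the product of its labels in order.
A closed walk is \emph{balanced} if its label is the identity, and a subgraph is \emph{balanced} if all its closed walks are.
In a balanced subgraph, two walks with the same ends have the same label.

If a closed walk can be contracted to a point within the union of $G$ and its balanced faces, then it is balanced.
Indeed, such a contraction inserts and removes only backtracks and balanced facial walks.
In particular, the subgraph drawn in a disk bounded by a cycle is balanced if all faces in the disk are.
Also, an unbalanced connected plane graph has at least two unbalanced faces.

We set $k=a+b$, and we call a $(g,a,b)$-embedding a \emph{solution}.
If orientability is required, then it is part of this definition.
An unbalanced face without a marked vertex is \emph{exceptional}.
Note that a solution has at most $k$ vertex-disjoint unbalanced faces.

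\section{A Linear-Time FPT Algorithm for Finding the Embedding}\label{sec:alg}
In this section, we prove Theorem~\ref{thm:main}.
Let $\Pi_0$ be the given embedding, $\Sigma$ its surface, and $R$ its radial graph.
A preprocess constructs a subgraph $K$ of $R$, called the \emph{skeleton}.
The rest of the argument has three parts.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(I)] We show that if there is a solution, then there is one that agrees with $\Pi_0$ far from $K$.
\item[(II)] We reduce $G$ to a graph of bounded treewidth in which some rotations are prescribed.
\item[(III)] We solve the reduced instance by dynamic programming.
\end{itemize}

\paragraph{Preprocess:}
Take a breadth-first search tree $T$ of $R$ rooted at a vertex of $G$, and let $d(x)$ be the depth of a node $x$.
The \emph{root path} of $x$ is its path to the root in $T$.
Let $X$ be as in Proposition~\ref{prp:basic}(3).
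Let $K_0$ consist of $X$, the root paths of the ends of the edges in $X$, and one edge of $T$ at the root.
Since $K_0$ arises from $T\cup X$ by repeatedly deleting leaves, $\Sigma\setminus K_0$ is an open disk.
This remains true when we add more root paths.

We start with $K=K_0$.
While some unbalanced face of $\Pi_0$ is at distance at least $7$ from $K$ in $R$, we choose such a face of maximum depth and add its root path to $K$.
If we choose $g+k+1$ faces, then we stop and report that there is no solution.
Each round takes $O(m)$ time.

\begin{lemma}\label{lem:reject}
If the preprocess chooses $g+k+1$ faces, then $G$ has no solution.
\end{lemma}
\begin{proof}
Let $f_1,f_2,\dots$ be the chosen faces in order, so their depths are non-increasing.
By construction, $f_i$ is at distance at least $7$ from $K_0$ and from the root path of $f_j$ for every $j<i$.
It is also at distance at least $4$ from the root path of $f_j$ for every $j>i$.
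Otherwise, a node $y$ on that path is within distance $3$ of $f_i$, and hence $d(y)\geq d(f_i)-3\geq d(f_j)-3$.
Then $y$ is within distance $3$ of $f_j$, so $f_j$ is within distance $6$ of $f_i$, a contradiction.

Let $\mathcal{F}_i$ be the set of faces that share a vertex with $f_i$.
Their closures contain only nodes within distance $3$ of $f_i$, so they avoid $K_0$.
Let $C_i$ be the outer cycle of $\mathcal{F}_i$ in $\Sigma\setminus K_0$, and let $D_i$ be its disk.
All vertices of $f_i$ are strictly inside $D_i$.
For $j\neq i$, the cycles $C_i$ and $C_j$ are disjoint.
Moreover, $f_j\notin D_i$, because the root path of $f_j$ avoids $C_i$ and ends in $K_0$.
Thus no two of the disks are nested, and so they are pairwise disjoint.

Suppose that $\Pi$ is a solution, and let $G_i$ be the connected subgraph that $\Pi_0$ draws in $D_i$.
By Proposition~\ref{prp:basic}(1), the embedding $\Pi|G_i$ is planar for at least $k+1$ indices $i$.
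Fix such an index, and let $H_i$ be the component of $G_i-V(C_i)$ that contains the boundary of $f_i$.
As $H_i$ is unbalanced, $\Pi|H_i$ has two unbalanced faces.
The graph $G_i-V(H_i)$ is connected, so it lies in a single face of $\Pi|H_i$, together with all edges joining it to $H_i$.
Every edge of $G$ with an end in $H_i$ belongs to $G_i$.
Hence one of the two unbalanced faces is a face of $\Pi$.
We have found $k+1$ vertex-disjoint unbalanced faces of $\Pi$, which is impossible.
\end{proof}

From now on, we assume that the preprocess ends normally.
Then $K$ consists of $O(g+k+1)$ root paths and at most $g$ other edges.
Let $h(x)$ be the distance in $R$ from a node $x$ to $K$.
Every unbalanced face $f$ of $\Pi_0$ has $h(f)\leq 6$.
Let $G_{\leq j}$ be the subgraph of $G$ induced by the vertices $v$ with $h(v)\leq j$.

\begin{proposition}\label{prp:connected}
For every $j\geq 1$, the graph $G_{\leq j}$ is connected.
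\end{proposition}
\begin{proof}
Each vertex of $G_{\leq j}$ can be joined to the root by a walk in $R$ that first follows a shortest path to $K$ and then stays in $K$.
Every face $f$ on this walk has $h(f)\leq j-1$, so its boundary lies in $G_{\leq j}$.
\end{proof}

\paragraph{Part (I):}
Let $\sigma=6g+13$.
We say that an embedding is \emph{standard} at a vertex if it has the same corners there as $\Pi_0$.

\begin{lemma}\label{lem:standard}
If $G$ has a solution, then it has one that is standard at every vertex $v$ with $h(v)\geq\sigma$.
\end{lemma}
\begin{proof}
Let $\Pi$ be a solution that is not standard at a vertex $x$ with $h(x)\geq\sigma$.
We construct a solution that is standard at $x$ and that, at every other vertex $v$ with $h(v)\geq\sigma$, is standard or agrees with $\Pi$.
Repeating this step proves the lemma.

\emph{Nested cycles.}
Let $j$ be an odd integer with $7\leq j\leq 6g+11$.
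Every face $f$ of $\Pi_0$ at $x$ has $h(f)>j$.
Let $\mathcal{F}_j$ be the maximal set of faces with $h>j$ that contains these faces and is connected through shared edges.
Let $C_j$ be its outer cycle in $\Sigma\setminus K$, and let $D_j$ be the disk of $C_j$.
Every edge of $C_j$ has a face with $h>j$ on its inner side and a face with $h\leq j$ on its outer side.
Hence every vertex of $C_j$ has $h\in\{j,j+1\}$, and every node in $D_j$ has $h\geq j$.
It follows that the cycles are disjoint, that $D_7\supseteq D_9\supseteq\cdots$ all contain $x$ in their interiors, and that the subgraph drawn in $D_7$ is balanced.

For $j=9,15,\dots,6g+9$, let $A_j$ be the subgraph that $\Pi_0$ draws in the closed annulus between $C_{j-2}$ and $C_{j+2}$.
These are $g+1$ vertex-disjoint connected subgraphs.
By Proposition~\ref{prp:basic}(1), we can fix $j$ such that $\Pi|A_j$ is planar.

Write $C=C_j$.
By Proposition~\ref{prp:connected}, one bridge $B$ of $C$ contains $G_{\leq j-1}$.
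It contains $C_{j-2}$ and hence everything outside $D_{j-2}$.
Let $H$ be the union of $C$ and all its other bridges.
Then $H$ lies in $D_{j-2}$, so it is balanced.

\emph{A plane embedding of $H$.}
We claim that a bridge other than $B$ that lies outside $D_j$ has only one vertex on $C$.
Otherwise, it contains a path $P$ between two vertices of $C$.
The path $P$ and an arc of $C$ bound a disk $D'\subseteq D_{j-2}$ whose interior is disjoint from $D_j$.
The outer face at an edge of this arc lies in $D'$ and has $h\leq j$.
A shortest radial path from this face to $K$ therefore meets $P\cup C$ in a vertex with $h\leq j-1$.
But all such vertices belong to $B-V(C)$, a contradiction.

Now draw $D_j$ as in $\Pi_0$, and move each outer bridge other than $B$ into an inner corner at its only vertex on $C$.
This gives a plane embedding $\Pi_H$ of $H$ in which $C$ bounds a face.
It is standard at every vertex of $H-V(C)$.

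\emph{Removing the inside from $\Pi$.}
The part of any bridge of $C$ that lies in $A_j$ is a single bridge of $C$ in $A_j$, and it contains all edges of that bridge at $C$.
Since $\Pi|A_j$ is planar, all edges of $B$ leave $C$ on the same side in $\Pi$.
We call this the \emph{upper} side of $C$.
The edges of $B$ cut the upper side into \emph{segments}, some of which may be single corners.
Every other bridge of $C$ in $A_j$ lies in one face of $\Pi|(C\cup(B\cap A_j))$.
Since $(B\cap A_j)-V(C)$ is connected, such a face contains at most one segment.
Thus every bridge other than $B$ leaves $C$ either only on the lower side or only within one segment.

Let $\Pi_1=\Pi|(C\cup B)$.
The lower side of $C$ is a face of $\Pi_1$, and every other face consists of edges of $B$ and segments.
Consider a facial walk of $\Pi$ that enters a segment from an edge of $B$.
It stays on that segment and the bridges attached within it, until it leaves at the other end of the segment.
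This detour and the segment are walks in $H$ with the same ends, so they have the same label.
Replacing segments by their detours therefore maps the other faces of $\Pi_1$ injectively to faces of $\Pi$, and it preserves balance.

If a marked vertex lies outside $C\cup B$ in a bridge attached within a segment, then we move its mark to an end of that segment.
We discard all other marks outside $C\cup B$.
Now a face of $\Pi_1$ has a marked vertex whenever the corresponding face of $\Pi$ had one.

\emph{Gluing.}
We glue $\Pi_H$ and $\Pi_1$ along their faces bounded by $C$, renaming the sides of edges of $C$ if necessary.
The result is an embedding of $G$ in the surface of $\Pi_1$.
Its new faces are walks in $H$, so they are balanced, and hence it is a solution.
It agrees with $\Pi$ on $B-V(C)$ and is standard on $H-V(C)$, which contains $x$.
Since all vertices of $C$ have $h<\sigma$, this completes the step.
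\end{proof}

\paragraph{Part (II):}
Let $\rho=\sigma+3$ and $G'=G_{\leq\rho}$.
We call a vertex $v$ of $G'$ \emph{fixed} if $h(v)\geq\sigma+2$.
An embedding of $G'$ is \emph{admissible} if it has the same corners as $\Pi_0|G'$ at all fixed vertices.

\begin{lemma}\label{lem:delete}
An admissible solution of $G'$ can be extended to a solution of $G$ in linear time.
Conversely, if $G$ has a solution, then $G'$ has an admissible solution in which no fixed vertex is marked.
\end{lemma}
\begin{proof}
Every component of $\Sigma\setminus G'$ is either a face of $\Pi_0$ or a \emph{hole}, which is a union of deleted vertices and the edges and faces incident with them.
A hole lies in the open disk $\Sigma\setminus K$.
Since $G'$ is connected and has a vertex on $K$, no closed curve in the hole encloses a part of $G'$.
Thus the hole is an open disk.
All faces of $\Pi_0$ in it are balanced, and hence so is its boundary walk.
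Each vertex on this walk shares a face of $\Pi_0$ with a deleted vertex, so it is fixed.

Consequently, the boundary walk of every hole is a balanced face in every admissible embedding of $G'$.
Filling these faces as in $\Pi_0$ gives an embedding of $G$ in the same surface and with the same unbalanced faces.
This proves the first statement.

The solution given by Lemma~\ref{lem:standard} arises in this way from its restriction to $G'$.
Moreover, if $h(v)\geq\sigma+2$, then all vertices on the faces of $\Pi_0$ at $v$ have $h\geq\sigma$.
These faces are therefore exactly the faces of the solution at $v$, and they are balanced.
So we can discard any mark on $v$.
\end{proof}

Next we make the degrees of the fixed vertices small.
Let $v$ be a fixed vertex of degree greater than three in $G'$.
Choose a face $f$ of $\Pi_0$ at $v$ with $h(f)=h(v)-1$, and note that $f$ is also a face of $\Pi_0|G'$.
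Following the rotation at $v$, we split $v$ into a path of vertices of degree three that runs along the boundary of $f$.
The new edges get the identity label.
The new vertices are fixed with the rotations given by this drawing, and they inherit the depth of $v$.

Let $G^*$ be the result of all these splittings.
Contracting the new paths is a bijection between the admissible embeddings of $G^*$ and those of $G'$.
It preserves the surface and the balance of every face.
By Lemma~\ref{lem:delete}, $G$ has a solution if and only if $G^*$ has an admissible solution, and we can convert the latter into the former in linear time.

\begin{lemma}\label{lem:treewidth}
The treewidth of $G^*$ is $O((g+k+1)(g+1)^2)$.
\end{lemma}
\begin{proof}
Let $p=g+k+1$.
Let $\Theta$ consist of $G^*$, the nodes of all faces $f$ of $\Pi_0$ with $h(f)<\rho$, and the radial edges from these nodes to the vertices of $G^*$.
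The graph $\Theta$ is drawn in $\Sigma$ and contains $K$.
The depths of adjacent nodes differ by at most two.
By our choice of the splittings, every node is within distance $\rho$ of $K$ in $\Theta$.
We show that $\Theta$ has treewidth $O(p\rho^2)$.

Cutting $\Sigma$ along $K$ gives a closed disk whose boundary consists of copies of the nodes and edges of $K$.
Any $\ell$ consecutive depths contain $O(p\ell)$ copies of nodes.
In this disk, take a shortest-path forest rooted at the boundary.
It gives each node $x$ a path $P(x)$ of length at most $\rho$ to a boundary copy, called the \emph{anchor} of $x$.
Let $d'(x)$ be the depth of the anchor.
This is well defined on $\Theta$, and adjacent nodes have values that differ by less than $L=4\rho+3$.

For an integer $t$, call an edge $xy$ a \emph{$t$-edge} if $d'(x)\leq t<d'(y)$.
We group the $t$-edges in the disk by the anchors of their ends.
These anchors have depths within $L$ of $t$.
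Contracting the forest leaves an outerplanar graph, so there are $O(p\rho)$ groups.

In a group with anchors $u$ and $u'$, the paths $P(x)\cup xy\cup P(y)$ join $u$ to $u'$ and do not cross each other.
Hence they all lie between two extreme paths.
Let $Z_t$ be the set of nodes on the extreme paths of all groups.
Then $|Z_t|=O(p\rho^2)$, and the $d'$-values of these nodes are within $L$ of $t$.
A node strictly between the two extreme paths of a group is not in $K$.
Its anchor is $u$ or $u'$, since its path to the boundary meets one of the two paths.
A component of $\Theta-Z_t$ that contains a $t$-edge lies strictly between two such paths.
So all its $d'$-values are within $L$ of $t$.

Let $Z$ be the union of the sets $Z_t$ over all multiples $t$ of $L$.
The $d'$-values of any component of $\Theta-Z$ lie in an interval of length $2L$, and those of its neighbors lie in an interval of length $4L$.
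For each interval of length $4L$, form a bag from the nodes of $Z$ with $d'$-value in that interval.
These bags give a path decomposition of $\Theta[Z]$ of width $O(p\rho^2)$, and the neighborhood of each component is contained in one bag.

Finally, each component contains $O(p\rho)$ nodes of $K$.
Contracting $K$ to a point turns $\Theta$ into a planar graph of radius at most $\rho$, so $\Theta-V(K)$ has treewidth $O(\rho)$~\cite{GM3}.
Thus each component has treewidth $O(p\rho)$.
Attaching decompositions of the components to the path decomposition proves the bound.
\end{proof}

\paragraph{Part (III):}
Compute a branch decomposition of $G^*$ of width $w=O((g+k+1)(g+1)^2)$.
A corner \emph{crosses} a tree edge if the edges of its two flags lie on different sides of that tree edge.

\begin{lemma}\label{lem:sparse}
If $G^*$ has an admissible solution, then it has one in which every tree edge is crossed by $O(w+g+k)$ corners.
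\end{lemma}
\begin{proof}
Define the cost of a corner as the distance in the tree between the edges of its two flags.
Choose an admissible solution $\Pi$ of minimum total cost.
Fix a tree edge, and let $S$ be its set of boundary vertices and $c$ the number of corners crossing it.

For a flag $x$, let $\ell(x)$ be the distance in the tree from its edge to the midpoint of the fixed tree edge.
A corner $\{x,y\}$ costs exactly $\ell(x)+\ell(y)$ if it crosses, and strictly less otherwise.
Hence we have the following.
\begin{itemize}
\item[$(*)$] No admissible solution with fewer crossing corners can be obtained from $\Pi$ by re-pairing the flags of the crossing corners.
\end{itemize}

\emph{Regions.}
Removing the crossing corners cuts the rotations at $S$ into $c$ paths, called \emph{blocks}.
A face with a crossing corner is \emph{mixed}, and its \emph{degree} is its number of crossing corners, which is even.
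The mixed faces are cut into $c$ paths, called \emph{runs}.
Every vertex of $S$ has an even number of blocks.
A vertex with at least four blocks is not fixed, because fixed vertices have degree at most three.

Draw the crossing corners as edges of the radial graph of $\Pi$, and call the components of the complement \emph{regions}.
A region is a union of radial quadrilaterals glued along corners that do not cross.
So all its edges are on the same side of the tree edge.
Its boundary passes blocks and runs alternately.
Let $s(Q)$ be the number of runs of a region $Q$, and let $\chi(Q)$ be its Euler characteristic.
If there are $F$ mixed faces, then Euler's formula gives $|S|+F-c+\sum_Q\chi(Q)=2-\eg(\Pi)$.
Since $\sum_f\deg(f)=\sum_Q s(Q)=c$, we obtain
\begin{equation}\label{eq:euler}
\sum_{f\text{ mixed}}\bigl(\deg(f)-2\bigr)+\sum_Q\bigl(s(Q)-2\chi(Q)\bigr)\leq 2w+2g.
\end{equation}

A region that is a disk is a \emph{monogon} if $s(Q)=1$ and a \emph{bigon} if $s(Q)=2$.
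A region is \emph{clean} if it contains neither a marked vertex nor the node of an exceptional face.
All but at most $k$ regions are clean.
Suppose that a clean monogon or bigon has all its blocks at unmarked vertices.
Then its runs have no marked vertex, and all non-mixed faces in it are balanced.
So the run of such a monogon is balanced, and the two runs of such a bigon have the same label when traversed from one block to the other.

\emph{Moving a monogon.}
We claim that no clean monogon has its block at a vertex $v$ with at least four blocks.
Suppose otherwise.
The block and the run of the monogon have the same two end flags $x_1,x_2$.
Let $\{x_1,y_1\}$ and $\{x_2,y_2\}$ be their corners.
Let $\{x_3,y_3\}$ be another crossing corner at $v$, with $x_3$ on the same side as $x_1$ and $x_2$.
In the orientable case, we name the flags so that $x_1$ and $x_3$ have different colors.
We replace the three corners by
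\[
\{y_1,y_2\},\qquad\{x_3,x_1\},\qquad\{x_2,y_3\}.
\]

This moves the block within the rotation at $v$, and it moves the run from one place on a face to another.
The number of faces does not change, and a proper coloring of the flags stays proper.
The affected faces pass through $v$, so none of them is exceptional if $v$ is marked.
If $v$ is unmarked, then the run is balanced and has no marked vertex, so we create no exceptional face.
The number of crossing corners drops by two, contradicting $(*)$.
It follows that there are at most $k+2w$ monogons.

\emph{Turning over two bigons.}
We claim that no mixed face $f$ of degree two has all of the following properties: it is not exceptional, both its runs belong to clean bigons, and both its crossing corners are at vertices with at least six blocks.
Suppose otherwise, and let $Q$ and $Q'$ be the two bigons.
They lie on different sides of the tree edge.
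Let $r$ and $r'$ be their other runs, with end flags $x_1,x_2$ and $y_1,y_2$, respectively.
We name the flags so that, for $i=1,2$, the rotation at some vertex $v_i$ goes from $x_i$ to $y_i$ through a block of $Q$, a corner of $f$, and a block of $Q'$.
Possibly $v_1=v_2$.
Let $\pi$ be the permutation that exchanges $x_i$ with $y_i$ for $i=1,2$, and replace every corner $\{x,y\}$ by $\{\pi(x),\pi(y)\}$.

In the rotations, this reverses the two disjoint stretches from $x_i$ to $y_i$, so each rotation remains a single cycle.
In the faces, it exchanges $r$ and $r'$, so the number of faces does not change.
In the orientable case, $x_i$ and $y_i$ have different colors.
Switching the colors of all flags in $Q$ and $Q'$ then gives a proper coloring again.

Every affected face passes through $v_1$ and $v_2$, so none of them is exceptional if one of these vertices is marked.
Otherwise, $f$ has no marked vertex and is therefore balanced.
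Then $r$ and $r'$ have the same label from $v_1$ to $v_2$ and have no marked vertex.
So again we create no exceptional face.
Since $v_1$ has more than four blocks, some corner contains exactly one of $x_1,x_2,y_1,y_2$, and this corner stops crossing.
No corner starts crossing, which contradicts $(*)$.

\emph{Counting.}
In~\eqref{eq:euler}, a monogon contributes $-1$, a bigon contributes $0$, and every other region $Q$ contributes at least $s(Q)/3$.
A mixed face of degree two contributes $0$, and every other mixed face $f$ contributes at least $\deg(f)/2$.
Hence only $O(w+g+k)$ runs lie on faces of degree greater than two or belong to regions other than clean bigons.
Moreover, at most $k$ faces are exceptional, and at most $4w$ crossing corners are at vertices with fewer than six blocks.
By the last claim, these counts account for every mixed face of degree two.
Thus $c=O(w+g+k)$.
\end{proof}

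Let $c_{\max}=O(w+g+k)$ be the bound in Lemma~\ref{lem:sparse}.
We subdivide an edge of the branch decomposition and root the tree at the new node.
Consider a tree node, and let $A$ be the set of edges of $G^*$ below it.
A \emph{partial solution} on $A$ consists of disjoint corners on flags of $A$, a set of marked vertices among the ends of $A$, and, in the orientable case, a proper coloring of the flags of $A$.
A flag that is in no corner is \emph{open}.
We require the following.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item At a vertex all of whose edges are in $A$, the corners form a complete rotation.
\item At a boundary vertex, the corners and end pairs form paths, which we again call blocks.
\item Only prescribed corners are used at fixed vertices.
\item At most $c_{\max}$ flags are open.
\end{itemize}
The corners and side pairs then form closed faces and runs between open flags.

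We number the open flags arbitrarily, and define the \emph{signature} of a partial solution as the following data.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item For each open flag, its vertex and its color, and also the flag itself if the vertex is fixed.
\item The pairing of the open flags by blocks.
\item The pairing of the open flags by runs, with the label of each run and whether it has a marked vertex.
\item The set of marked boundary vertices, the number of other marked vertices (at most $a$), and the number of closed exceptional faces (at most $b$).
\end{itemize}
Since fixed vertices have at most six flags, there are $(|\Gamma|z)^{O(z)}$ signatures, where $z$ is as in Theorem~\ref{thm:main}.
For each signature, we store the maximum number of closed faces of a partial solution with that signature.

At a leaf, we try all possibilities.
At an internal node, we try every pair of signatures of the children that agree on the marks of common vertices, and every way of joining open flags of one child to open flags of the other into corners.
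The two signatures and the new corners determine whether the result is a partial solution, what its signature is, and how many faces become closed.
Hence the table entries are computed correctly by induction.

At the root, we accept if some entry has at least $2-|V(G^*)|+|E(G^*)|-g$ faces.
An accepted entry describes an admissible solution.
Conversely, the solution of Lemma~\ref{lem:sparse} restricts to a partial solution at every tree node, so we accept whenever an admissible solution exists.
Tracing back the choices recovers its corners and marks, and Part~(II) extends it to $G$.

The tree has $O(m)$ nodes, and each takes $(|\Gamma|z)^{O(z)}$ time.
The preprocess takes $O((g+k+1)m)$ time, the construction of $G^*$ takes $O(m)$ time, and the branch decomposition takes $2^{O(z)}m$ time.
This completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}
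\bibitem{Choi} M.~Choi, M.~Gorsky, G.~Kim, C.~McFarland, and S.~Wiederrecht. Odd-cycle-packing-treewidth: On the maximum independent set problem in odd-minor-free graph classes. In \emph{ICALP}, 2026. arXiv:2511.10019.
\bibitem{CM} \'E.~Colin de Verdi\`ere and T.~Magnard. An FPT algorithm for the embeddability of graphs into two-dimensional simplicial complexes. In \emph{ESA}, 2021.
\bibitem{Conforti} M.~Conforti, S.~Fiorini, T.~Huynh, G.~Joret, and S.~Weltge. The stable set problem in graphs with bounded genus and bounded odd cycle packing number. In \emph{SODA}, 2020.
\bibitem{DSW} G.~Ding, P.~Seymour, and P.~Winkler. Bounding the vertex cover number of a hypergraph. \emph{Combinatorica}, 14, 1994.
\bibitem{Eppstein} D.~Eppstein. Dynamic generators of topologically embedded graphs. In \emph{SODA}, 2003.
\bibitem{FJWY} S.~Fiorini, G.~Joret, S.~Weltge, and Y.~Yuditsky. Integer programs with bounded subdeterminants and two nonzeros per row. \emph{J. ACM}, 72(1), 2025.
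\bibitem{FKM} S.~Fiorini, S.~Kober, and C.~McFarland. Odd faces as a parameter for maximum independent set in embedded graphs. arXiv:2611.21256, 2026. To appear in \emph{SODA} 2027.
\bibitem{GGW} J.~Geelen, B.~Gerards, and G.~Whittle. Solving Rota's conjecture. \emph{Notices AMS}, 61, 2014.
\bibitem{GKST} P.~A. Golovach, S.~G. Kolliopoulos, G.~Stamoulis, and D.~M. Thilikos. Finding irrelevant vertices in linear time on bounded-genus graphs. In \emph{SODA}, 2025.
\bibitem{Grohe} M.~Grohe. Computing crossing numbers in quadratic time. \emph{J. Comput. Syst. Sci.}, 68, 2004.
\bibitem{Huynh} T.~Huynh. \emph{The Linkage Problem for Group-Labelled Graphs}. PhD thesis, University of Waterloo, 2009.
\bibitem{KMR} K.~Kawarabayashi, B.~Mohar, and B.~Reed. A simpler linear time algorithm for embedding graphs into an arbitrary surface and the genus of graphs of bounded tree-width. In \emph{FOCS}, 2008.
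\bibitem{Korhonen} T.~Korhonen. A single-exponential time 2-approximation algorithm for treewidth. In \emph{FOCS}, 2021.
\bibitem{Lins} S.~Lins. Graph-encoded maps. \emph{J. Combin. Theory Ser. B}, 32, 1982.
\bibitem{Mohar} B.~Mohar. A linear time algorithm for embedding graphs in an arbitrary surface. \emph{SIAM J. Discrete Math.}, 12, 1999.
\bibitem{MT} B.~Mohar and C.~Thomassen. \emph{Graphs on Surfaces}. Johns Hopkins University Press, 2001.
\bibitem{GM3} N.~Robertson and P.~D. Seymour. Graph minors.\ III.\ Planar tree-width. \emph{J. Combin. Theory Ser. B}, 36, 1984.
\bibitem{GM10} N.~Robertson and P.~D. Seymour. Graph minors.\ X.\ Obstructions to tree-decomposition. \emph{J. Combin. Theory Ser. B}, 52, 1991.
\bibitem{GM13} N.~Robertson and P.~D. Seymour. Graph minors.\ XIII.\ The disjoint paths problem. \emph{J. Combin. Theory Ser. B}, 63, 1995.
\bibitem{Thomassen} C.~Thomassen. A simpler proof of the excluded minor theorem for higher surfaces. \emph{J. Combin. Theory Ser. B}, 70, 1997.
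\end{thebibliography}

\newpage
\section*{Appendix}
\appendix

\section{Proofs of the Corollaries}\label{sec:cor}
Throughout this section, $\Gamma=\mathbb{Z}_2$ and every edge has label $1$.
Before applying Theorem~\ref{thm:main}, we obtain an initial embedding from Mohar's algorithm, and we reject if there is none.

\begin{proof}[Proof of Corollary~\ref{cor:noncellular}]
We show that the required embedding exists if and only if $G$ has a $(g-b,0,b)$-embedding for some $0\leq b\leq g$.
The corollary then follows from at most $g+1$ applications of Theorem~\ref{thm:main}.

Suppose that we have a $(g-b,0,b)$-embedding.
The face lengths sum to $2m$, so the number of odd faces is even.
We join the odd faces in pairs by handles.
This makes all faces even and increases the Euler genus by at most $b$.

Conversely, suppose that $G$ is drawn without odd faces in a surface of Euler genus at most $g$.
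Let $\Pi$ be the cellular embedding with the same corners, and let $b$ be its number of odd faces.
A face of the drawing with $j$ boundary walks has Euler characteristic at most $2-j$, and it corresponds to $j$ faces of $\Pi$.
Hence it contributes at least $2(j-1)$ to the difference of the two Euler genera.
If one of its boundary walks is odd, then $j\geq 2$ and so $2(j-1)\geq j$.
Summing over all faces gives $\eg(\Pi)\leq g-b$.
\end{proof}

For the second corollary, we use a theorem on hypergraphs.
Let $\nu$ be the maximum number of disjoint hyperedges, and let $\tau$ be the minimum number of vertices meeting all hyperedges.
Let $\lambda$ be the largest number of hyperedges such that every two of them share a vertex that lies in none of the others, where we set $\lambda=2$ if this number is smaller than two.

\begin{lemma}[\cite{DSW}]\label{lem:dsw}
Every hypergraph with nonempty hyperedges satisfies $\tau\leq 11\lambda^2(\lambda+\nu+3)\binom{\lambda+\nu}{\nu}^2$.
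\end{lemma}

\begin{proof}[Proof of Corollary~\ref{cor:mis}]
Take an embedding of Euler genus at most $g$ with at most $k$ vertex-disjoint odd faces.
Consider the hypergraph formed by the vertex sets of its odd faces, so that $\nu\leq k$.
If $\lambda\geq 3$, then the faces and the shared vertices that witness $\lambda$ form a subdivision of $K_\lambda$ in the radial graph.
Euler's formula gives $(\lambda-3)(\lambda-4)\leq 6g$, and hence $\lambda\leq g+5$.

By Lemma~\ref{lem:dsw}, all odd faces are met by at most $q(g,k)$ vertices for a computable function $q$.
Thus $G$ has a $(g,q(g,k),0)$-embedding, and Theorem~\ref{thm:main} finds one.
In that embedding, every odd face has one of at most $q(g,k)$ marked vertices, so at most $q(g,k)$ odd faces are vertex-disjoint.
Running the algorithm of~\cite[Theorem~1.1]{FKM} on it proves the last statement.
\end{proof}

\end{document}
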